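\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Seshadri constants along the Segre stratification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\C{{\bf C}}
\def\p{{\bf P}}
\def\cO{{\cal O}}
\def\cL{{\cal L}}
\def\cM{{\cal M}}
\def\cN{{\cal N}}
\def\fu{{\mathfrak u}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\def\eps{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\mult}{mult}
\def\sHom{{\cal H}om}
\def\sEnd{{\cal E}nd\,}
\newcommand{\qed}{\hspace{\fill}$\Box$\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
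\maketitle

{\bf Introduction}

Let $C$ be a smooth complex projective curve of genus $g\ge 4$. Consider the moduli space of stable bundles of rank $2$ on $C$ with a fixed determinant of odd degree, and let $\cL$ be the ample generator of its Picard group. The positivity of $\cL$ at a point $E$ is measured by the Seshadri constant
$$\eps(E):=\inf_{\Gamma}\frac{\cL\cdot\Gamma}{\mult_E\Gamma},$$
where $\Gamma$ runs over the integral curves through $E$.

The moduli space is stratified by the Segre invariant $s_1(E)$ (see \cite{ln}). Since $\cL$ is very ample \cite{bv1} and the smallest stratum is covered by lines of extensions,
$$\eps(E)=1\quad\mbox{if}\quad s_1(E)=1.\eqno(A)$$
On the largest stratum the relevant curves are the Hecke curves of Narasimhan and Ramanan \cite{nr}. By a theorem of Sun \cite{su}, for general $E$
$$\min\{\cL\cdot\Gamma:\ \Gamma\mbox{ a rational curve through }E\}=2.\eqno(B)$$
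The purpose of this paper is to show that, on a very general curve of genus at least $11$, (A) and (B) are the two ends of one formula, which holds on every stratum and in every rank and degree.

For a bundle $E$ of rank $r\ge 2$ and degree $d$ and for $1\le k\le r-1$ put
$$s_k(E):=\min\{kd-r\deg F:\ F\subset E\mbox{ a subbundle of rank }k\}.$$
Brambila-Paz and Lange \cite{bl} studied the strata $\cM(r,d,k,s)$ on which $s_k=s$ in the moduli space $\cM(r,d)$ of stable bundles. Call $s$ {\it admissible} if $0<s\le k(r-k)(g-1)+r-1$ and $s\equiv kd \bmod r$. For admissible $s$ the stratum is non-empty. This was proved in \cite{bl} for $g\ge\frac{r+1}{2}$ and in general by Russo and Teixidor \cite{rt}, who also proved irreducibility.

On the moduli space of semistable bundles of rank $r$ and determinant $\det E$ let $\cL$ be the square root of the anticanonical bundle. It generates the Picard group if $r$ and $d$ are coprime. Define $\eps(E)$ as above. We prove (see Theorem 5.1):

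{\it Let $C$ be a very general curve of genus $g\ge 11$. For all $r,d,k$ and all admissible $s$, a very general $E\in\cM(r,d,k,s)$ satisfies}
$$\eps(E)=\min(s,r).\eqno(C)$$

So a Segre invariant $s<r$ is an invariant of the pointed moduli variety alone: it is the local positivity of $\cL$ along the stratum. One consequence of (C) is (see Corollary 5.2):

{\it For a general curve of genus $g\ge 11$ and a general $E\in\cM(r,d,k,s)$}
$$\min\{\cL\cdot\Gamma:\ \Gamma\mbox{ any curve through }E\}=\min(s,r).\eqno(D)$$

For rational curves and the dense stratum, (D) is the main result of \cite{su}, which holds on every curve. If $r$ divides $d$, then (C) on the dense stratum follows whenever the theta map is generically finite. By Brivio and Verra \cite{bv2} this is so for a general curve whose genus is large with respect to $r$. We know of no published computation of $\eps$ on the strata with $1<s<r$ in arbitrary rank.

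The inequality $\le$ in (C) holds for every stable bundle on every curve (Proposition 1.4). The real problem is the lower bound, which has to be proved at special points of the moduli space. Theta functions attached to line bundles on $C$ would have the right size, being sections of an $r$-th root of $\cL$, but they exist only if $r$ divides $d$. We therefore degenerate $C$ to a curve with three elliptic components on which the bundle has degrees $d,-d,d$. Removing the first or the last of them leaves a bundle of degree $0$. This has theta functions attached to line bundles, and a product of $r$ of them is a limit of sections of $\cL$. Two further rational components turn these functions into determinants of matrices of linear forms. For $s<r$ we deduce that they cut out exactly a projective space of extensions, and on this space $\cL$ has degree $s$.

Bounding Seshadri constants from below by degeneration is a standard method (see for instance \cite{it}). Section 2 rests on the description of determinantal hypersurfaces by cokernels as in \cite{be}, and Lemma 4.1 is a version of a multiplication theorem of Kempf \cite{ke}.

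\section{The invariant $\eps(E)$}

In this section $C$ is any smooth complex projective curve of genus $g\ge 4$. Let $M(r,\Lambda)$ be the moduli space of semistable bundles of rank $r$ with determinant $\Lambda$ of degree $d$. We use the following facts from \cite{dn}. The variety $M(r,\Lambda)$ is normal and projective. Its stable locus is smooth, has complement of codimension $\ge 2$, and has the same Picard group as $M(r,\Lambda)$, which is infinite cyclic. For a bundle $V$ of rank $r$ and degree $r(g-1)-d$ the lines $\det R\Gamma(E\otimes V)^{-1}$ form a line bundle with a canonical section $\theta_V$, vanishing where $H^0(E\otimes V)\ne0$. For every such $V$ this line bundle is isomorphic to $\cL$.

For a stable bundle $E$ we write $\eps(E)$ for the Seshadri constant of $\cL$ at the point $E$ of $M(r,\det E)$.

\begin{rem}\begin{em}
The following properties are standard (see \cite{la}, Section 5.1).
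\begin{itemize}
\item[(a)] $\eps(E)$ does not change if $E$ is tensored with a line bundle.
\item[(b)] If the sections of $\cL^m$ generate $j$-jets at $E$, then $\eps(E)\ge j/m$.
\item[(c)] In a family of pairs $(C,E)$ the condition $\eps(E)>a$ is open for every rational $a>0$. Indeed, it says that the pull-back of $\cL$ to the blow-up at $E$, minus $a$ times the exceptional divisor, is ample, and ampleness is open in proper families.
\end{itemize}
\end{em}\end{rem}

From \cite{rt} (Theorem 0.1 and Section 1) we need:

\begin{thm}
For admissible $s$ the stratum $\cM(r,d,k,s)$ is non-empty and irreducible, and its closure contains the strata $\cM(r,d,k,s')$ with $s'<s$. The stratum with $s\ge k(r-k)(g-1)$ is dense in $\cM(r,d)$. A general member of any other stratum is an extension $0\to F\to E\to Q\to 0$ with $F$ and $Q$ general, $\rk F=k$ and $kd-r\deg F=s$.
\end{thm}

The next lemma will be applied both to smooth and to nodal curves. Let $\nu$ be an additive function on coherent sheaves. A sheaf $E$ with $\nu(E)=0$ is called {\it $\nu$-stable} if $\nu(G)<0$ whenever $0\ne G\subsetneq E$.

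\begin{lemma}
Suppose that $\nu(Q)=-\nu(F)=h>0$ and that
\begin{itemize}
\item[(i)] $\nu(G)<-h$ whenever $0\ne G\subsetneq F$,
\item[(ii)] $\nu(G)<0$ whenever $0\ne G\subsetneq Q$.
\end{itemize}
Then every non-split extension $E$ of $Q$ by $F$ is $\nu$-stable.
\end{lemma}
\pf Let $0\ne G\subsetneq E$, put $G'=G\cap F$ and let $G''$ be the image of $G$ in $Q$. If $G''\ne Q$, then $\nu(G')$ and $\nu(G'')$ are $\le 0$ and not both zero. If $G''=Q$, then $G'\ne F$, and $G'\neq 0$ because the extension does not split. So $\nu(G)<-h+h$.\qed

Over the projective space $\p$ of lines in $\Ext^1(Q,F)$ there is a universal extension of $Q\boxtimes\cO$ by $F\boxtimes\cO(1)$. Let $\rk F=k$ and $s=kd-r\deg F$. Then $\chi(F\otimes V)=-s$ for $V$ as above, so that
$$\det R\Gamma(E\otimes V)^{-1}\simeq\cO_{\p}(s)\quad\mbox{on }\p.\eqno(1)$$
This computation is equally valid on a nodal curve.

\begin{propn}
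Every stable bundle $E$ of rank $r$ satisfies $\eps(E)\le\min(s_k(E),r)$ for all $k$.
\end{propn}
\pf By Remark 1.1 (c) and Theorem 1.2 it suffices to show that $\eps(E)\le r$ for general $E\in\cM(r,d)$, and that $\eps(E)\le s$ for general $E\in\cM(r,d,k,s)$ with $s<r$.

A general $E$ has $s_j(E)\ge 3(r-1)>r$ for all $j$. Write $E$ as the kernel of a surjection $E'\to\C_x$ from a bundle $E'$ onto a skyscraper sheaf, and move the surjection in a pencil. Every kernel $E_t$ has $s_j(E_t)\ge s_j(E)-r>0$. This gives a map $\p^1\to M(r,\det E)$ through $E$, a Hecke curve. The family of quotients is $\C_x\boxtimes\cO(1)$, so $\cL$ pulls back to $\cO(r)$.

Now let $E$ be general in a stratum with $s<r$, and let $F,Q$ be as in Theorem 1.2. Put $\nu(G)=\deg G-\frac dr\rk G$, $h=s/r<1$ and $l=r-k$. Apply Theorem 1.2 to the general bundles $F$ and $Q$. A subsheaf $G$ of rank $j$ of $F$ with $0<j<k$, respectively of $Q$ with $0<j<l$, satisfies
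$$\nu(G)\le-\frac{jh+j(k-j)(g-1)}{k}<-h,\qquad\nu(G)\le\frac{jh-j(l-j)(g-1)}{l}<0.$$
For subsheaves of full rank the conditions of Lemma 1.3 are obvious. Hence all non-split extensions of $Q$ by $F$ are stable. By (1) a line in $\p$ gives a curve of degree $\le s$ through $E$.\qed

\section{Matrices of linear forms}

Fix $0<k<r$ and the subspace $U=\C^k$ of $\C^r$. Let $Y=\lambda_1Y_1+\dots+\lambda_4Y_4$, where the $Y_i$ are invertible $r\times r$ matrices and the $\lambda_i$ are coordinates on $\p^3$. At a smooth point of the surface $\det Y=0$ the matrix has corank one. Its adjugate there is a product $\adj Y=vw$, where the column $v$ spans the kernel and the row $w$ spans the left kernel.

We say that $Y$ is of {\it type I} if the surface $\det Y=0$ is smooth. We say that $Y$ is of {\it type II} if
$$Y=\begin{pmatrix}Y'&B\\0&Y''\end{pmatrix}$$
with $Y'$ of size $k$, the surfaces $\det Y'=0$ and $\det Y''=0$ are smooth and meet transversally in a curve $\Gamma$, and $w'Bv''$ does not vanish identically on $\Gamma$. Here $\adj Y'=v'w'$ and $\adj Y''=v''w''$. Being a smooth complete intersection, $\Gamma$ is irreducible.

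For type I put $\fu=0$. For type II let $\fu$ be the space of matrices which vanish outside the upper right block. In both cases $\det Y$ has no multiple factor and is not divisible by any $\lambda_i$.

\begin{lemma}
(a) If the $Y_i$ are general subject to $Y_iU\subset U$, then $Y$ is of type II.

(b) Let $U^-\subset U^+\subset\C^r$ have dimensions $k-1$ and $k+1$, and let $U_1,\dots,U_4$ be distinct subspaces of dimension $k$ between them. If the $Y_i$ are general subject to $Y_iU_i\subset U$, then $Y$ is of type I.
\end{lemma}
\pf (a) follows from Bertini's theorem, since square matrices of corank $\ge2$ have codimension $4$.

(b) Let $\fq=\{X:\ XU^-\subset U\}$. The four coordinate points do not lie on the surface. For any other $\lambda$ the linear map $(Y_1,\dots,Y_4)\mapsto Y(\lambda)$ is onto $\fq$. By generic smoothness it is therefore enough to show that the singular locus of the hypersurface $\det X=0$ has codimension $\ge4$ in $\fq$.

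A matrix $X$ of corank one is a singular point only if $v\in U^-$ and $w|_U=0$. Then $U^-\to U$ is not injective and $\C^r/U^-\to\C^r/U$ is not surjective. These are independent conditions, each of codimension $\ge 2$. A matrix of corank $\ge2$ kills a plane. The planes meeting $U^-$ in dimension $i$ depend on $i(k-1-i)+(2-i)(r-2)$ parameters, and each imposes $ik+(2-i)r$ conditions on $X\in\fq$. The difference is $i(i+1)+2(2-i)\ge4$.\qed

\begin{propn}
Let $Y$ be of type I or II. Let $D$ be an $r\times r$ matrix of forms of degree $j\in\{0,1\}$ such that $\det Y$ divides $\tr(\adj Y\cdot D)$. Then there are constant matrices $a,b$, with $a=b=0$ if $j=0$, such that $D-aY-Yb$ has values in $\fu$.
\end{propn}
\pf Suppose first that $Y$ is of type I. The cokernel $K$ of $Y:\cO(-1)^r\to\cO^r$ is a line bundle on the surface $S=\{\det Y=0\}$, and we have an exact sequence
$$0\to\cO_S\to\sHom(\cO^r,K)\to\sHom(\cO(-1)^r,K)\to{\cal E}xt^1(K,K)\to0$$
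whose last term is a line bundle on $S$. Twist it by $\cO(j-1)$. Then $D$ defines a section of the third term. Its image in the last term is given at each point by $wDv=\tr(\adj Y\cdot D)$, hence is zero. As $H^1(\cO_S(j-1))=0$, the section comes from $H^0(K(j-1))^r$, that is from a constant matrix $a$, which is zero if $j=0$. Now $D-aY$ maps to zero in $K$ and so is of the form $Yb$.

Let $Y$ be of type II, with $f'=\det Y'$ and $f''=\det Y''$. In terms of the blocks of $D$,
$$\tr(\adj Y\cdot D)=f''\tr(\adj Y'\cdot D_{11})+f'\tr(\adj Y''\cdot D_{22})-\tr(\adj Y'\cdot B\cdot\adj Y''\cdot D_{21}).$$
On $\Gamma$ this gives $(w'Bv'')(w''D_{21}v')=0$, so $w''D_{21}v'$ vanishes on $\Gamma$. Let $H=\Hom(\C^k,\C^{r-k})$. Since the two surfaces meet transversally, the tensor product of the resolutions given by $Y''$ and by the transpose of $Y'$ is a resolution
$$0\to H\otimes\cO(-2)\to (H\oplus H)\otimes\cO(-1)\to H\otimes\cO$$
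of a line bundle on $\Gamma$, with augmentation $X\mapsto w''Xv'$. Twisting by $\cO(j)$ and using $H^1(\cO(j-2))=0$, we get $D_{21}=a_{21}Y'+Y''b_{21}$ with constant blocks $a_{21},b_{21}$, which are zero if $j=0$.

Subtracting a matrix $aY+Yb$ from $D$ preserves the hypothesis, so we may assume $D_{21}=0$. Then $f'$ divides $\tr(\adj Y'\cdot D_{11})$ and $f''$ divides $\tr(\adj Y''\cdot D_{22})$. It remains to apply the first part of the proof to the two diagonal blocks.\qed

\section{Extensions on a nodal curve}

From now on let $g\ge11$ and fix $r,d,k$ and an admissible $s$. By Remark 1.1 (a) we may assume $0\le d<r$. Write
$$kd=re+s_0\quad\mbox{with}\quad 0\le s_0<r,\qquad h=s_0/r.$$
Then $0\le\frac ek\le\frac dr\le\frac{d-e}{r-k}\le1$. We speak of {\it case I} if $s\ge r$ and of {\it case II} if $s<r$. In case II we have $s=s_0$, and hence $h>0$ and $d>0$.

Let $C_0$ be a nodal curve with three smooth elliptic components $A_1,A_0,A_2$, two smooth rational components $R,R'$, and the following nodes:
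\begin{itemize}
\item for $i=1,2$ one node $q_i$ joining $A_i$ to $A_0$;
\item for $i=0,1,2$ one node $p_i$ joining $A_i$ to $R$ and one node $p_i'$ joining $A_i$ to $R'$;
\item $g-7\ge4$ nodes $x_1,\dots,x_{g-7}$ joining $R$ to $R'$.
\end{itemize}
Its arithmetic genus is $3+(g+1)-5+1=g$.

We construct an exact sequence $0\to F\to E\to Q\to0$ of vector bundles of ranks $k,r,r-k$ on $C_0$, beginning with the components.
\begin{itemize}
\item On $A_1$ and $A_2$ the bundles $F,E,Q$ are semistable of degrees $e,d,d-e$.
\item On $A_0$ the bundles $F,Q$ are semistable of degrees $-e,e-d$, and $E=F\oplus Q$.
\item On $R'$ we take $F=U\otimes\cO\subset\C^r\otimes\cO=E$.
\item On $R$ we do the same in case II. In case I we take $E=\C^r\otimes\cO$ and for $F$ the subbundle of degree $-1$ whose fibres run through the pencil of subspaces between $U^-$ and $U^+$.
\end{itemize}
The choice on $A_1$ and $A_2$ is possible. If $h=0$, a direct sum will do. If $h>0$, then $H^1(F^*\otimes Q)=0$ for semistable $F$ and $Q$, so the subbundle $F$ follows every deformation of $E$, and a general deformation of a bundle on an elliptic curve is semistable.

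At all nodes we glue by isomorphisms respecting $F$. At $q_1$ and $q_2$ we choose them general. At $x_i$ the isomorphism, from $R$ to $R'$, is a matrix $Y_i$. By Lemma 2.1 we can arrange that $Y=\lambda_1Y_1+\dots+\lambda_4Y_4$ is of type I in case I and of type II in case II. We then have $\deg E=d$ and
$$kd-r\deg F=\left\{\begin{array}{ll}s_0+r\le s&\mbox{in case I,}\\ s&\mbox{in case II.}\end{array}\right.\eqno(2)$$

Put $\fu_E=0$ in case I and $\fu_E=\sHom(Q,F)\subset\sEnd E$ in case II. For $G,G'\in\{F,Q\}$ the restriction of $\sHom(G,G')$ to any $A_i$ is semistable of slope $\le1$. Therefore
$$H^0(A_i,{\cal K}(-p_i-p_i'))=0\quad\mbox{for}\quad{\cal K}=\sHom(G,G')\quad\mbox{and}\quad{\cal K}=\sEnd E/\fu_E.\eqno(3)$$

For a component $X$ of $C_0$ let $n_X$ be the number of nodes on it. For a coherent sheaf $G$ let $k_X$ be its rank along $X$, and define
$$\nu(G)=\chi(G)-\sum_Xk_X\left(\frac{\chi(E|_X)}{r}-\frac{n_X}{2}\right).$$
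Then $\nu(E)=0$, and in case II we have $\nu(Q)=-\nu(F)=h$.

\begin{propn}
The bundle $E$ is $\nu$-stable. In case II so is every non-split extension of $Q$ by $F$.
\end{propn}
\pf Let ${\cal G}$ stand for $E$ in case I, and for $F$ or $Q$ in case II. Let $0\ne G\subsetneq{\cal G}$. If ${\cal G}/G$ has finite length, then $\nu(G)\le\nu({\cal G})-1$, which is all that is needed. Assume that it has not, and let $G_X\subset{\cal G}|_X$ be the subbundle generated by $G$. Then $G$ has finite colength in the kernel of the difference map from $\bigoplus_XG_X$ to the sum of the fibres of ${\cal G}$ at the nodes. Hence
$$\nu(G)\le\sum_{i=0}^2\bigl(\deg G_{A_i}-k_{A_i}\,\mu(E|_{A_i})\bigr)-c,\eqno(4)$$
where $\mu$ denotes the slope and, with $x$ running over the nodes and $X,X'$ the components through $x$,
$$c=-\deg G_R-\deg G_{R'}+\sum_x\left(\dim\bigl(G_X(x)+G_{X'}(x)\bigr)-\frac{k_X+k_{X'}}2\right).$$
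Clearly $c\ge\frac12\sum_x|k_X-k_{X'}|$. Moreover $c\ge1$. If the $k_X$ are not all equal, this holds because $C_0$ has no separating node. If they are all equal, then $c$ is an integer, and $c=0$ would make $G_R$ and $G_{R'}$ constant proper non-zero subspaces corresponding under $Y_1,\dots,Y_4$. This contradicts the irreducibility of $\det Y$, $\det Y'$ or $\det Y''$ respectively.

In case I the terms for $A_1$ and $A_2$ in (4) are $\le0$ and the term for $A_0$ is $\le h$. So $\nu(G)\le h-1<0$.

In case II let $G\subset F$ and put $a=k_{A_0}-k_{A_1}-k_{A_2}$. Then (4) gives $\nu(G)\le ah/k-c$. If $a\le0$, this is $\le-1<-h$. If $a>0$, then $k_{A_0}-k_{A_i}\ge a$ for $i=1,2$. The dual graph contains four paths from $A_0$ to $\{A_1,A_2\}$ without common edges, namely $q_1$, $q_2$, one through $R$ and one through $R'$. So $c\ge2a$ and $\nu(G)\le a(h-2)<-h$.

For $G\subset Q$ define $a$ in the same way with coranks in place of ranks. Then (4) gives $\nu(G)\le h+ah/(r-k)-c$, and the same argument yields $\nu(G)<0$. Thus Lemma 1.3 applies. The extension $E$ itself does not split, since $E|_{A_1}$ is semistable and $h>0$.\qed

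\begin{lemma}
In case II two non-zero classes in $\Ext^1(Q,F)$ give isomorphic bundles only if they are proportional. For the extension $E_\beta$ with class $\beta\ne0$ the kernel of $\Ext^1(Q,F)\to H^1(\sEnd E_\beta)$ is $\C\beta$.
\end{lemma}
\pf Let $\varphi:G\to G'$ be a homomorphism with $G,G'\in\{F,Q\}$. On $R$ and $R'$ it is given by constant matrices. These induce, and are determined by, a map between the cokernels on $\p^3$ of the corresponding matrices $Y'$, $Y''$. The two cokernels are line bundles on distinct smooth surfaces. So $\varphi$ vanishes on $R\cup R'$, after subtracting a scalar if $G=G'$, and then it vanishes everywhere by (3). Hence $F$ and $Q$ are simple and $\Hom(F,Q)=0$. This gives the first assertion. It also gives $h^0(\sEnd E_\beta/\sHom(Q,F))=2$. As the identity of $E_\beta$ accounts for one dimension, the kernel in question has dimension at most one. It contains $\beta$.\qed

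\section{Theta functions}

The aim of this section is to show that theta functions on two subcurves of $C_0$ detect all deformations of $E$ except those coming from $\fu_E$. We begin with two lemmas on multiplication maps. By the slopes of a bundle we mean its Harder--Narasimhan slopes.

\begin{lemma}
Let $G_1,G_2$ be bundles with positive slopes on an elliptic curve $A$, and let $\Omega\subset\Pic^0(A)$ be open and dense. Then the products $H^0(G_1\otimes\eta)\cdot H^0(G_2\otimes\eta^{-1})$, $\eta\in\Omega$, span $H^0(G_1\otimes G_2)$.
\end{lemma}
\pf Suppose $\xi\in H^0(G_1\otimes G_2)^*=\Ext^1(G_1,G_2^*)$ annihilates all products. The Fourier--Mukai transform of $\xi$ is a map of vector bundles on $\Pic^0(A)$, whose fibre at $\eta$ is the cup product $H^0(G_1\otimes\eta)\to H^1(G_2^*\otimes\eta)$. It vanishes on $\Omega$ and hence everywhere. The transform being an equivalence \cite{mu}, $\xi=0$.\qed

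Let $Z=A_0\cup A_1$. Then $\Pic^0(Z)=\Pic^0(A_0)\times\Pic^0(A_1)$.

\begin{lemma}
Let $G_1,G_2$ be bundles on $Z$ with all slopes $\ge1$ on both components, and suppose that one of them has all slopes $>1$ on $A_1$. Then the conclusion of Lemma 4.1 holds on $Z$, for every dense open $\Omega\subset\Pic^0(Z)$.
\end{lemma}
\pf Shrink $\Omega$ so that $G_1\otimes\eta(-q_1)$ and $G_2\otimes\eta^{-1}(-q_1)$ have no $H^1$ on either component. Then every section of $G_1\otimes\eta$ or $G_2\otimes\eta^{-1}$ on one component extends to $Z$. By Lemma 4.1 the span of the products maps onto $H^0(A_0,G_1\otimes G_2)$. The kernel of restriction to $A_0$ is $H^0(A_1,G_1\otimes G_2(-q_1))$. Say $G_1$ has slopes $>1$ on $A_1$. Sections of $G_1\otimes\eta(-q_1)$ on $A_1$ extend by zero, so Lemma 4.1 for $G_1(-q_1)$ and $G_2$ on $A_1$ shows that the span contains this kernel.\qed

Consider the line bundles $N$ on $Z$ of degree $1$ on $A_0$ and degree $0$ on $A_1$. Let $G$ be $F$ or $Q$ and let $N$ be general. Then $H^0(A_1,G\otimes N)$ and $H^0(A_0,G\otimes N)$ embed into the fibre at $q_1$, with complementary dimensions. As the gluing at $q_1$ is general, they are complementary subspaces. Since $\chi(G\otimes N)=0$, there is a dense open set $\Omega$ of such $N$ for which
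$$F\otimes N,\quad Q\otimes N\quad\mbox{and}\quad E\otimes N\quad\mbox{have no cohomology on }Z.\eqno(5)$$

Put $p=p_0+p_1$ and $p'=p_0'+p_1'$. The trivializations on $R$ and $R'$ identify the fibres of $E$ at these four points with $\C^r$. Let $N\in\Omega$ and choose bases of the fibres of $N(p)$ at these points. By (5) a section of $E\otimes N(p)$ on $Z$ is determined by its values at $p_0$ and $p_1$, and these can be prescribed arbitrarily. Its values at $p_0',p_1'$ are obtained from them by $r\times r$ matrices
$$S_{ij}=S_{ij}(N):E(p_j)\to E(p_i'),\qquad i,j\in\{0,1\}.$$
In case II these matrices preserve $U$, again by (5).

Let $C_1=Z\cup R\cup R'$ be the curve obtained from $C_0$ by omitting $A_2$. We call a line bundle $L$ on $C_1$ a {\it test bundle} if
$$L|_R=\cO_R,\qquad L|_{R'}=\omega_{C_1}|_{R'},\qquad L|_Z=N(p)\ \mbox{ with }N\in\Omega.$$
It is given by $N$ and by arbitrary non-zero gluing constants $\lambda_i$ at $x_i$, $\mu_j$ at $p_j$ and $\mu_i'$ at $p_i'$. None of the three restrictions of $E\otimes L$ has an $H^1$. A section on $R$ is a vector in $\C^r$, and it extends uniquely over $Z$. It extends over $R'$, and then uniquely, if and only if the residues prescribed at the nodes add up to zero. Hence $R\Gamma(C_1,E\otimes L)$ is represented by the $r\times r$ matrix
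$$T=\sum_{i=1}^{g-7}\lambda_iY_i+\sum_{i,j=0}^1\mu_i'\mu_jS_{ij}.\eqno(6)$$
The same holds for any deformation of $E$ over a local base, once it is trivialized on $R$ and $R'$. We call $\theta_L=\det T$ the {\it theta function} of $L$. It is a function on the base, well defined up to a unit. So if $\theta_L(E)=0$, the linear form $d\theta_L$ on $H^1(C_0,\sEnd E)$ is well defined up to a non-zero factor. Interchanging $A_1$ and $A_2$, we get in the same way a curve $C_2$ with its test bundles and theta functions.

\begin{propn}
Let $\xi\in H^1(C_0,\sEnd E)$. Suppose that $d\theta_L(\xi)=0$ for all test bundles $L$ on $C_1$ and on $C_2$ with $\theta_L(E)=0$. Then $\xi$ lies in the image of $H^1(C_0,\fu_E)$.
\end{propn}
\pf Trivialize the first order deformation $\xi$ on $R$ and $R'$. It is then given by the derivatives $\dot Y_i$ of the gluing matrices and by a deformation of $E$ on $W=A_1\cup A_0\cup A_2$ framed along $P=\sum_{i=0}^2(p_i+p_i')$. The latter is a class
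$$\xi_W\in H^1(W,\sEnd E(-P)).$$
A change of the trivializations adds $aY_i+Y_ib$ to $\dot Y_i$, where $a,b$ are arbitrary matrices independent of $i$.

Fix $N\in\Omega$ and regard $\det T$ as a polynomial in $\lambda,\mu,\mu'$. It is homogeneous if the $\lambda_i$ have weight $2$ and the $\mu_j,\mu_i'$ have weight $1$. Setting all variables except $\lambda_1,\dots,\lambda_4$ equal to zero turns it into $\det Y$. So $\det T$ has no multiple factor and is not divisible by a variable. By hypothesis its derivative $\tr(\adj T\cdot\dot T)$ vanishes at every zero of $\det T$ with non-zero coordinates. It has the same weight, and therefore
$$\tr(\adj T\cdot\dot T)=c_N\det T\quad\mbox{with}\quad c_N\in\C.\eqno(7)$$

Restricting (7) to the first four variables, we see that Proposition 2.2 applies to $D=\lambda_1\dot Y_1+\dots+\lambda_4\dot Y_4$. So we can choose the trivializations, once and for all, such that $\dot Y_1,\dots,\dot Y_4\in\fu$. These four matrices then do not contribute to the left hand side of (7), since in case II the matrix $T$ is block triangular. Restricting to the first four variables once more, we get $c_N=0$ for every $N$. Now the terms of (7) which are linear in $\lambda_l$ for one $l>4$, or in $\mu_i'\mu_j$, and otherwise involve only $\lambda_1,\dots,\lambda_4$, give
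$$\tr(\adj Y\cdot\dot Y_l)=0,\qquad\tr(\adj Y\cdot\dot S_{ij})=0.$$
By Proposition 2.2 for constant matrices, all $\dot Y_l$ and all $\dot S_{ij}(N)$ lie in $\fu$.

Let $\xi_Z\in H^1(Z,\sEnd E(-p-p'))$ be the restriction of $\xi_W$, and let
$$\sigma\in H^0(Z,E\otimes N(p)),\qquad\tau\in H^0(Z,E^*\otimes N^{-1}\otimes\omega_Z(p')).$$
The class $\xi_Z\sigma\in H^1(Z,E\otimes N(-p'))$ is the obstruction to deforming $\sigma$ with constant values along $p+p'$. By (5) this group is $E(p_0')\oplus E(p_1')$, and by the definition of $S_{ij}$ the obstruction is $(\sum_j\dot S_{ij}\sigma(p_j))_i$ up to sign. Thus the Serre duality pairing is
$$\langle\xi_Z,\sigma\otimes\tau\rangle=\pm\sum_{i,j}\bigl\langle{\rm res}_{p_i'}\tau,\ \dot S_{ij}\,\sigma(p_j)\bigr\rangle.$$
In case I this is always zero. In case II it is zero if $\sigma$ has values in $F$ or $\tau$ has values in $Q^*$.

We apply Lemma 4.2 to $G_1=G\otimes N(p)$ and $G_2=G'^*\otimes N^{-1}\otimes\omega_Z(p')$, where $(G,G')$ is $(E,E)$ in case I, and $(F,E)$ or $(E,Q)$ in case II. All slopes are $\ge1$. If $G'=E$, then $G_2$ has slope $2-d/r>1$ on $A_1$. For the pair $(E,Q)$ the bundle $G_1$ has slope $1+d/r>1$ on $A_1$. It follows that $\xi_Z$ annihilates $H^0(G\otimes G'^*\otimes\omega_Z(p+p'))$ for these pairs.

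Let $\fp_E\subset\sEnd E$ be the orthogonal of $\fu_E$ for the trace form. In case I it is $E\otimes E^*$. In case II it is the quotient of $(F\otimes E^*)\oplus(E\otimes Q^*)$ by $\fu_E$, and $H^1(Z,\fu_E\otimes\omega_Z(p+p'))=0$ by (3) and duality. So in both cases $\xi_Z$ annihilates $H^0(Z,\fp_E\otimes\omega_Z(p+p'))$. By duality again, the image $\bar\xi$ of $\xi_W$ in $H^1(W,{\cal K}(-P))$, with ${\cal K}=\sEnd E/\fu_E$, restricts to zero on $A_0\cup A_1$.

The test bundles on $C_2$ show, for the same trivializations, that $\bar\xi$ restricts to zero on $A_0\cup A_2$. Since $H^0(A_0,{\cal K}(-P))=0$ by (3), the Mayer--Vietoris sequence gives $\bar\xi=0$. So $\xi_W$ comes from $H^1(W,\fu_E(-P))$. Together with $\dot Y_i\in\fu$ for all $i$, this proves the assertion.\qed

\section{The value of $\eps$ on $\cM(r,d,k,s)$}

\begin{thm}
Let $C$ be a very general complex curve of genus $g\ge11$. Let $r\ge2$, $d$ and $1\le k\le r-1$ be integers and let $s$ be admissible. Then $\eps(E)=\min(s,r)$ for a very general $E\in\cM(r,d,k,s)$.
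\end{thm}
\pf By Proposition 1.4 only the lower bound has to be shown. We keep the notation of Sections 3 and 4, so that $E$ denotes the bundle on $C_0$.

{\it Step 1: the relative moduli space.} Let ${\cal C}$ be a projective smoothing of $C_0$ over $\C[[t]]$. There are no obstructions on a curve, so $F$, $Q$ and the extension class of $E$ lift to ${\cal C}$. Let $\widetilde E$ be the resulting lift of $E$ and $\Lambda=\det\widetilde E$.

Write $\nu(G)=\chi(G)-\sum w_Xk_X$. Choose a line bundle on ${\cal C}$ whose degrees $m_X$ on the components satisfy $m_X+w_X>0$, and a polarization with degrees proportional to $m_X+w_X$. After twisting by this line bundle, $\nu$-stability becomes stability in the sense of Simpson. On the generic fibre Simpson's notion is the usual one. By \cite{si}, Theorem 1.21, the semistable sheaves have a projective moduli scheme $\overline\cN$ over $\C[[t]]$, whose stable locus is open and carries a universal family \'etale locally. Let ${\cal A}$ be an ample line bundle on $\overline\cN$.

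Let $\cN\subset\overline\cN$ be the locally closed subscheme of stable locally free sheaves with determinant $\Lambda$. It is smooth over $\C[[t]]$, and by Proposition 3.1 the bundle $\widetilde E$ defines a section of it. We delete from the special fibre all connected components except the component $\cN_0$ containing $E$. The geometric generic fibre of $\cN$ is the stable locus of $M(r,\Lambda)$ for the geometric generic fibre of ${\cal C}$.

Let $V$ be a bundle of rank $r$ on $C_0$ with $\chi(E\otimes V)=0$. A lift of $V$ to ${\cal C}$ defines a determinant line bundle on $\cN$ with a section $\theta_V$. Only finitely many $V$ will be used. On the geometric generic fibre all these line bundles are isomorphic to $\cL$, and after replacing ${\cal A}$ by a power we have ${\cal A}\simeq\cL^c$ there for some $c>0$. After adjoining a root of $t$, the isomorphisms are defined on the generic fibre. As $\cN$ is regular and $\cN_0$ is an integral principal divisor, they extend to $\cN$ after multiplication by powers of $t$. So we have a single line bundle $\cL$ on $\cN$, with $\cL^c\simeq{\cal A}$, of which all the $\theta_V$ are sections.

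{\it Step 2: coordinates at $E$.} In case I let $\p$ be the point $E$ of $\cN_0$. In case II let $\p$ be the projective space of extensions of $Q$ by $F$. By Proposition 3.1 and Lemma 3.2 it is embedded as a closed subscheme of $\overline\cN$ contained in $\cN_0$. In both cases the tangent space of $\p$ at $E$ is the image of $H^1(\fu_E)$.

A theta function $\theta_L$ which vanishes at $E$ vanishes on $\p$. Indeed, in case II both $F\otimes L$ and $Q\otimes L$ have Euler characteristic $0$ on $C_1$, respectively $C_2$, so an extension of them has cohomology if and only if one of them has. Hence, by Proposition 4.3, there are formal coordinates $(z,y)$ of $\cN_0$ at $E$ such that $\p$ is given by $z=0$ and each $z_i$ is the theta function of a test bundle on $C_1$ or on $C_2$. We may assume that the $y_i$ restrict to affine coordinates on $\p$. In case I there are no $y_i$.

{\it Step 3: sections.} Let $L_1,\dots,L_r$ be test bundles on $C_1$. Let $V$ be a bundle on $C_0$ with
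$$V|_{C_1}=L_1\oplus\dots\oplus L_r,\qquad V|_{A_2}=E^*|_{A_2}\otimes\eta(q_2+p_2+p_2'),$$
where $\eta\in\Pic^0(A_2)$ is general. The kernel of $E\otimes V\to(E\otimes V)|_{C_1}$ is $\sEnd E|_{A_2}\otimes\eta$. It has no cohomology, because $E|_{A_2}$ is semistable. Thus $\chi(E\otimes V)=0$, and near $E$ on $\cN_0$
$$\theta_V=\mbox{unit}\cdot\theta_{L_1}\cdots\theta_{L_r}.$$
The same holds for $C_2$. Since $\det T$ is not the zero polynomial, any number of the factors can be taken to be units. Multiplying such sections we obtain:

(a) If $m\ge|\alpha|/r+2$, there is a section of $\cL^m$ on $\cN$ whose germ at $E$ on $\cN_0$ is $z^\alpha$ times a unit.

In case II we have $\cL|_{\p}=\cO(s)$ by (1). By Serre's vanishing theorem the map $H^0(\overline\cN,{\cal A}^n)\to H^0(\p,\cO(ncs))$ is surjective for large $n$. Multiplying by a power of a section $\theta_V$ which does not vanish at $E$, we find a constant $m_0$ such that:

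(b) If $m\ge|\gamma|/s+m_0$, there is a section of $\cL^m$ on $\cN$ whose germ at $E$ on $\p$ is $y^\gamma$ times a unit.

Put $\rho=\min(s,r)$. Consider the products of the sections in (a) and (b) with $|\alpha|+|\gamma|\le j$, or in case I just the sections in (a) with $|\alpha|\le j$. They span the $j$-jets of $\cN_0$ at $E$, as one sees by filtering by the powers of the ideal $(z)$. Hence there is a constant $m_1$ such that the sections of $\cL^m$ on $\cN$ generate $j$-jets of $\cN_0$ at $E$ whenever $m\ge j/\rho+m_1$.

{\it Step 4: smooth curves.} By Nakayama's lemma the same sections generate relative $j$-jets along the section $\widetilde E$, in particular on the geometric generic fibre. There they extend from the stable locus to $M(r,\Lambda)$ by normality. Letting $j$ tend to infinity, Remark 1.1 (b) gives $\eps\ge\rho$ at the generic point of $\widetilde E$. The algebraic closure of $\C((t))$ is isomorphic to $\C$. In view of (2) we have found a smooth complex curve of genus $g$ and a stable bundle on it with $\eps\ge\rho$, which has a subbundle $F$ of rank $k$ with $kd-r\deg F\le s$.

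This bundle and its subbundle follow every deformation of the curve. Let $n\ge2$. By Remark 1.1 (c) a general curve of genus $g$ carries a stable bundle with $s_k\le s$ and $\eps>\rho-\frac1n$. By Theorem 1.2 this bundle lies in the closure of the irreducible variety $\cM(r,d,k,s)$. Using Remark 1.1 (c) again, we get
$$\eps>\rho-\tfrac1n\quad\mbox{on a dense open subset of }\cM(r,d,k,s)\eqno(8)$$
for a general curve. Intersecting over all $n$ completes the proof.\qed

\begin{cor}
Let $C$ be a general curve of genus $g\ge11$, let $s$ be admissible and let $E\in\cM(r,d,k,s)$ be general. Then the least $\cL$-degree of a curve through $E$ in $M(r,\det E)$ is $\min(s,r)$.
\end{cor}
\pf Degrees are integers, so (8) with $n=2$ gives the lower bound. The curves in the proof of Proposition 1.4, or components of their specializations, give the upper bound.\qed

If $r$ and $d$ are coprime, then for every $0<s<r$ there is exactly one $k$ with $kd\equiv s \bmod r$. So Theorem 5.1 also gives:

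\begin{cor}
Let $C$ be very general of genus $g\ge11$ and let $r$ and $\deg\Lambda$ be coprime. Then each of the integers $1,2,\dots,r$ is the Seshadri constant of the ample generator at some point of the Fano manifold $M(r,\Lambda)$.
\end{cor}

\begin{rem}\begin{em}
\begin{itemize}
\item[(a)] The bound $g\ge11$ is the smallest genus of the curve $C_0$. It does not depend on $r$, $d$, $k$ or $s$, and we do not claim that it is the best possible.
\item[(b)] By Proposition 1.4 the bundles of Theorem 5.1 satisfy
$$\eps(E)=\min\bigl(r,s_1(E),\dots,s_{r-1}(E)\bigr).$$
The degeneration gives no lower bound for special curves or for special points of a stratum. We do not know whether this formula holds for every stable bundle on every curve.
\end{itemize}
\end{em}\end{rem}

\end{document}
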